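\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{url}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}

\title[Kerr's constant in the P\'olya--Vinogradov inequality]{A short proof of Kerr's constant in the P\'olya--Vinogradov inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kerr's form of the P\'olya--Vinogradov inequality for arbitrary intervals. As in Hildebrand's work, the task is to truncate the Fourier expansion of a character sum at the Burgess threshold. For general moduli this has relied on the Montgomery--Vaughan theorem on exponential sums with multiplicative coefficients. We replace that theorem by an identity and one application of the Cauchy--Schwarz inequality. Apart from elementary facts, the only result we quote is the classical Burgess bound.
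\end{abstract}

\maketitle

\section{Introduction}
Let $\chi$ be a primitive character mod $q$, and for integers $M$ and $N$ put
$$S(\chi,M,N)=\sum_{M<n\le M+N}\chi(n).$$
For $q>1$ the P\'olya--Vinogradov inequality asserts that
\begin{equation}\label{eq:PV}
|S(\chi,M,N)|\le Cq^{1/2}\log q
\end{equation}
with an absolute constant $C$. Under the Generalized Riemann Hypothesis, Montgomery and Vaughan~\cite{MV} replaced $\log q$ by $\log\log q$, which matches the examples of Paley~\cite{Pal}. A recent preprint~\cite{OAI} gives a fixed zero-free half-plane for all Dirichlet $L$-functions, and this is the kind of information their argument needs. That work lies far deeper than the theorem treated here, and we do not use it.

Concerning the constant in~\eqref{eq:PV}, explicit results were obtained by Pomerance~\cite{Pom} and by Frolenkov and Soundararajan~\cite{FS}. Hildebrand~\cite{Hil} discovered that the Burgess bound leads to smaller constants for large $q$, and for $M=0$ these were lowered further in~\cite{Hil1,GS}. For arbitrary intervals Kerr~\cite{Kerr} obtained $C=4c/\pi^2+o(1)$, where $c=1/4$ for cubefree $q$ and $c=1/3$ otherwise. For even characters this also follows from Granville and Soundararajan~\cite[Theorem~2.7]{GS}, by subtracting two initial sums.

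The shortest route to Kerr's theorem that we can assemble from the literature skips the smoothing in~\cite{Kerr} and follows~\cite{Hil}. One expands into Gauss sums and bounds the frequencies up to $q^{c+\eps}$ by a trigonometric inequality from~\cite{Pom}. The difficulty is then to show that
\begin{equation}\label{eq:goal}
\sum_{q^{c+\eps}<n<q/2}\frac{\chi(n)e(\alpha n)}{n}=o(\log q)
\end{equation}
uniformly in $\alpha$, where $e(x)=e^{2\pi ix}$. On the minor arcs, the papers~\cite{Hil,GS,Kerr} use the bound of Montgomery and Vaughan~\cite[Corollary~1]{MV} for exponential sums with multiplicative coefficients. Its proof requires the Brun--Titchmarsh inequality, a sieve bound for prime pairs and a dissection of a hyperbolic region into rectangles. On the major arcs one needs the Burgess bound for twists of $\chi$, for which Kerr reruns the Burgess method. Bordignon and Kerr~\cite{BK} avoid~\cite{MV} when $q$ is squarefree, using partial Gaussian sums and the geometry of numbers. For sharp estimates of logarithmic exponential sums with general multiplicative coefficients, see Granville and Lamzouri~\cite{GL} and Gou~\cite{Gou}.

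We keep Hildebrand's outline, and our contribution is a direct proof of~\eqref{eq:goal}. If a small multiple $h\alpha$ is close to an integer, we shift $n$ by multiples of $h$, and a change of variable reduces the problem to the ordinary Burgess bound mod $q$. Otherwise we multiply the sum by $\sum_{k\le K}|\chi(k)|^2/k$ and apply the Cauchy--Schwarz inequality in the variable $kn$. This leaves only weighted geometric series. No sieve, smoothing, induction or dyadic decomposition is involved. Our bound for the sum in~\eqref{eq:goal} is weaker than the $O(1)$ supplied by~\cite{MV}, but this affects only the $o(1)$ in the theorem.

The second case is related to K\'atai's proof~\cite{Kat} of Daboussi's theorem and to the criterion of Bourgain, Sarnak and Ziegler~\cite{BSZ}. K\'atai extracts a prime factor from $n$, and controls the resulting error by the Tur\'an--Kubilius inequality. We insert a factor instead, so there is no error and the factor need not be prime. This is in the spirit of the amplification method of Friedlander and Iwaniec~\cite{FI}. The behaviour of the weight $1/n$ under dilation is familiar from, for instance, Tao~\cite{Tao}.

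\section{Main result}
We prove the following, which is~\cite[Theorem~1]{Kerr}.

\begin{theorem}\label{thm:main}
Put $c=1/4$ when $q$ is cubefree and $c=1/3$ when it is not. As $q\to\infty$,
$$\left|\sum_{M<n<M+N}\chi(n)\right|\le(1+o(1))\frac{4c}{\pi^2}q^{1/2}\log q,$$
uniformly over primitive characters $\chi$ mod $q$ and integers $M$ and $N$.
\end{theorem}

\section{Preliminary estimates for character sums}
This section establishes~\eqref{eq:goal}. Let $\|\beta\|$ denote the distance from $\beta$ to the nearest integer. If $\beta\notin\mathbb Z$ and the weights $w_t\in[0,W]$ decrease on a finite interval $J$ of integers, then partial summation of a geometric series gives
\begin{equation}\label{eq:geom}
\left|\sum_{t\in J}w_te(\beta t)\right|\le\frac{W}{2\|\beta\|}.
\end{equation}

The number $c$ comes from the classical bound of Burgess~\cite{Bur,Bur1}, which we quote in the form given in~\cite[(1)]{HB}.

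\begin{lemma}\label{lem:burgess}
Let $\xi$ be a nonprincipal character mod $q$, let $\eta>0$, and let $r\ge2$ be an integer. If $r\le3$ or $q$ is cubefree, then for all integers $M$ and $N\ge1$
$$\sum_{M<n\le M+N}\xi(n)\ll_{r,\eta}N^{1-1/r}q^{(r+1)/(4r^2)+\eta}.$$
\end{lemma}

Fix $0<\eps<1/10$. From now on $q$ is large in terms of $\eps$, and implied constants depend at most on $\eps$. Take $r=\lceil1/\eps\rceil$ if $q$ is cubefree and $r=3$ otherwise, so that $(r+1)/(4r)\le c+\eps/4$. Set
$$H=\lceil q^{c+\eps}\rceil,\qquad K=q^{\eps/(4r)},\qquad X=HK^3,$$
and note that $X\le q^{c+2\eps}<q/2$. Lemma~\ref{lem:burgess} with $\eta=\eps/(4r)$ shows that, for every nonprincipal $\xi$ mod $q$ and every $N\ge H$,
\begin{equation}\label{eq:burgess}
\sum_{M<n\le M+N}\xi(n)\ll N\left(\frac{q^{c+\eps/2}}{H}\right)^{1/r}\le\frac{N}{K^2}.
\end{equation}

We first pass from intervals to progressions. The modulus stays equal to $q$, so a cubefree modulus remains cubefree.

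\begin{lemma}\label{lem:prog}
If $\chi$ is primitive mod $q$, then for all integers $n$ and $1\le h\le K$
$$\sum_{j=1}^{H}\chi(n+jh)\ll\frac HK.$$
\end{lemma}

\begin{proof}
Let $d=(h,q)$. Lift the inverse of $h/d$ mod $q/d$ to a unit $u$ mod $q$, so that $uh\equiv d\pmod q$. Multiplying the sum by $\chi(u)$ turns it into $\sum_{j=1}^H\chi(a+jd)$, where $a=un$. If $(a,d)>1$ every term vanishes. Otherwise
$$\sum_{j=1}^{H}\chi(a+jd)=\frac1{\phi(d)}\sum_{\psi\bmod d}\overline\psi(a)\sum_{a<m\le a+dH}\chi(m)\psi(m).$$
Each $\chi\psi$ is a character mod $q$ because $d\mid q$, and it is nonprincipal because $\chi$ is primitive and $d<q$. By~\eqref{eq:burgess} the inner sums are $\ll dH/K^2\le H/K$.
\end{proof}

The next estimate takes the place of Hildebrand's~\cite[Lemma~3]{Hil}.

\begin{lemma}\label{lem:tail}
If $\chi$ is primitive mod $q$, then uniformly for real $\alpha$
$$\sum_{X<n<q/2}\frac{\chi(n)e(\alpha n)}{n}\ll(\log q\log\log q)^{1/2}.$$
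\end{lemma}

\begin{proof}
Write $F$ for the sum and $I$ for its range of summation.

Suppose first that $\|h\alpha\|\le1/(HK)$ for some integer $1\le h\le K$, and let $1\le j\le H$. Shifting $I$ by $jh$ adds or removes at most $2HK$ terms, each of size at most $1/X$. Also
$$e(\alpha jh)=1+O(1/K),\qquad \sum_{n>X}\left(\frac1n-\frac1{n+jh}\right)\le\frac{HK}{X}=\frac1{K^2}.$$
Therefore
$$F=\sum_{n\in I}\frac{e(\alpha n)}{n}\chi(n+jh)+O\left(\frac{\log q}{K}\right).$$
Averaging over $j$ and applying Lemma~\ref{lem:prog} gives $F\ll K^{-1}\log q\ll1$.

Now suppose that $\|h\alpha\|>1/(HK)$ for every integer $1\le h\le K$. Put
$$L=\sum_{k\le K}\frac{|\chi(k)|^2}{k},\qquad b(m)=\sum_{\substack{k\le K,\ n\in I\\ kn=m}}\overline\chi(k)e(\alpha n),$$
where $k$ runs over positive integers. Since $\chi(k)\chi(n)=\chi(kn)$, we have the identity
$$LF=\sum_{m\le Kq}\frac{\chi(m)b(m)}{m}.$$
By the Cauchy--Schwarz inequality,
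\begin{equation}\label{eq:CS}
\frac{L^2|F|^2}{\log q}\ll\sum_{m}\frac{|b(m)|^2}{m}
=\sum_{k,\ell\le K}\overline\chi(k)\chi(\ell)\sum_{\substack{n,n'\in I\\ kn=\ell n'}}\frac{e(\alpha(n-n'))}{kn}.
\end{equation}
The terms with $k=\ell$ contribute $L\sum_{n\in I}1/n\ll L\log q$.

For $k\ne\ell$ let $d=(k,\ell)$. The pairs in the inner sum are $n=t\ell/d$, $n'=tk/d$, with $t$ running over an interval of integers. Thus $n-n'=ht$, where $h=(\ell-k)/d$ is an integer with $1\le|h|\le K$. The weight $1/(kn)$ decreases with $t$ and is at most $1/X$. By~\eqref{eq:geom} the inner sum has size at most $HK/X=1/K^2$, so all the terms with $k\ne\ell$ together contribute at most $1$.

As $L\ge1$, it follows from~\eqref{eq:CS} that $|F|^2\ll(\log q)^2/L$. Finally,
$$\log K\le\sum_{k\le K}\frac1k\le L\prod_{p\mid q}\left(1-\frac1p\right)^{-1}=L\frac{q}{\phi(q)}\ll L\log\log q.$$
Hence $L\gg\log q/\log\log q$, and the lemma follows.
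\end{proof}

\section{Estimate for a trigonometric sum}
For the low frequencies we use a known inequality, see Pomerance~\cite[Lemma~3]{Pom}. We include the standard proof.

\begin{lemma}\label{lem:sin}
Uniformly for real $\theta$,
$$\sum_{1\le m\le X}\frac{|\sin\pi m\theta|}{m}\le\frac2\pi\log X+O(1).$$
\end{lemma}

\begin{proof}
In view of the Fourier series
$$|\sin\pi x|=\frac2\pi-\frac4\pi\sum_{j=1}^{\infty}\frac{\cos2\pi jx}{4j^2-1},$$
it suffices to check that $\sum_{1\le m\le X}m^{-1}\cos2\pi m\beta\ge-2$ for every real $\beta$. The terms with $m\|\beta\|\le1/4$ are nonnegative. Any remaining terms have $1/m<4\|\beta\|$, so by~\eqref{eq:geom} their sum has size at most $2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
The sum in the theorem is $S(\chi,M,N-1)$, so it is enough to bound $S=S(\chi,M,N)$ for all $M$ and all $N\ge1$. Since $\chi$ is primitive and $q>2$, for every integer $n$ we have
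$$\tau(\overline\chi)\chi(n)=\sum_{0<|m|<q/2}\overline\chi(m)e(mn/q),$$
where the Gauss sum $\tau(\overline\chi)$ has absolute value $q^{1/2}$. Put $\alpha=(M+1/2)/q$ and $\beta=\alpha+N/q$. Summing over $M<n\le M+N$ gives
$$\tau(\overline\chi)S=\sum_{0<|m|<q/2}\overline\chi(m)\frac{e(\beta m)-e(\alpha m)}{2i\sin(\pi m/q)}.$$
Using $1/\sin x=1/x+O(1)$ for $0<|x|\le\pi/2$, we obtain the usual expansion
$$|S|=\frac{q^{1/2}}{2\pi}\left|\sum_{0<|m|<q/2}\overline\chi(m)\frac{e(\beta m)-e(\alpha m)}{m}\right|+O(q^{1/2}).$$
By Lemma~\ref{lem:sin}, the part of the last sum with $|m|\le X$ has size at most
$$4\sum_{1\le m\le X}\frac{|\sin(\pi mN/q)|}{m}\le\frac8\pi\log X+O(1).$$
The part with $|m|>X$ consists, up to sign, of four sums covered by Lemma~\ref{lem:tail}, with the character $\overline\chi$ and the phases $\pm\alpha$, $\pm\beta$. Since $X\le q^{c+2\eps}$, we conclude that
$$|S|\le\frac{4(c+2\eps)}{\pi^2}q^{1/2}\log q+O\left((q\log q\log\log q)^{1/2}\right).$$
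The implied constant depends only on $\eps$, and $\eps$ may be taken arbitrarily small. This proves the theorem.\qed

\end{document}
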